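\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ra}{\mathcal R}
\newcommand{\tr}{\mathfrak t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\Ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Ex}{\mathrm{Exp}}

\begin{document}

\title[Several spines for interacting populations]{Several spines for interacting populations and genealogy of samples}
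\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study structured populations in which the reproduction of an individual depends on the rest of the population. We give a construction with $n$ spines, which describes the random tree jointly with a sample of size $n$. The type space and the sampling rule are arbitrary, no moment is required, and one choice of the weight produces the sample exactly. We then determine the genealogy of large density dependent populations with finitely many types, whose ecological dynamics has an arbitrary attractor. It is close in total variation to an explicit coalescent, driven by the reproductive values of the offspring. For equilibria, cycles and other uniquely ergodic attractors, we obtain a necessary and sufficient condition for convergence to a $\Lambda$-coalescent and a sharp moment condition for Kingman's coalescent. Regularly varying offspring laws need not lead to Beta coalescents.
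\end{abstract}

\maketitle

\section{Introduction}

A spine is a distinguished line of descent along which reproduction is biased. Since the works of Chauvin and Rouault \cite{CR} and of Lyons, Pemantle and Peres \cite{LPP}, it has been the standard way to follow a typical individual in a branching process, see \cite{Marguet} for sampling. Samples of several individuals require several spines. We refer to \cite{HR,HJR} and, for multitype processes, to \cite{AHP}.

Bansaye \cite[Theorem 1]{B} has shown that the branching property is not needed for a single spine. For density dependent populations with countably many types, he expresses the law of the tree and of one sampled individual through a spine process and an exponential weight. He leaves the case of multiple sampling open. Medous \cite{Medous} has extended the formula to continuous traits. Kubasch \cite{Kubasch} has removed the exponential weight from the many-to-one formula, using a time-inhomogeneous spine. Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} have introduced several spines for populations with a single type.

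The main reason to sample several individuals is to find their genealogy. For a single type near a stable equilibrium, convergence to Kingman's coalescent is proved in \cite{AFS} under a second moment assumption. Garrett and Nava Trejo \cite{GN} obtain Kingman and Beta coalescents for the single type logistic process by a lookdown construction. Both papers leave structured populations open. For those, forward in time limits at a stable equilibrium are given by Gupta \cite{Gupta} and by Forien, Schertzer, Talyig\'as and Tourniaire \cite{FSTT}. The latter authors compute an effective population size for diffusion models and conjecture a Kingman genealogy. When the sizes of the subpopulations are prescribed, coalescent limits are classical \cite{Mohle,NK,KK,SJV}.

Our first result (Theorem \ref{main}) extends Bansaye's theorem to samples of any size, to any type space and to rates which depend on the whole past. It has an exact version, in which there is no weight, no integrability condition and no explosion of the spine process.

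We use it to solve the problem of the genealogy for finitely many types. The population has size of order $N$ and its density follows approximately a differential equation $z'=zA(z)$. The relevant quantity is the \emph{reproductive value} $h_x(z)$ of an individual of type $x$ at density $z$. It solves an eigenproblem raised at the end of \cite{B}. Suppose that an event produces $\bk_y$ children of type $y$ and brings the density to $z^+$. We prove that it acts on ancestral lineages like a family occupying the fraction
$$q=\langle \bk,h(z^+)\rangle/N$$
of an unstructured population (Theorem \ref{quenched}). The differential equation only needs to have an attractor, and the offspring laws may depend on $N$ and have heavy tails. This leads to a criterion for convergence to the $\Lambda$-coalescents of \cite{Pitman,Sagitov} (Theorem \ref{annealed}). These two theorems are restricted to finitely many types, and their extension to infinite type spaces remains open.

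\medskip
{\bf Example.} Suppose that an individual of type $x$ is replaced by $\bk$ at rate $\tau_\bk(x,z)$, with finite second moments, and that the density is attracted by an equilibrium or by a limit cycle, with invariant probability $\mu$. On the time scale $N$, the genealogy converges to Kingman's coalescent with rate $\int\sigma^2d\mu$, where
\begin{equation}\label{sigma}
\sigma^2(z)=\sum_{x,\bk}z_x\,\tau_\bk(x,z)\left(\langle\bk,h(z)\rangle^2-\langle\bk,h(z)^2\rangle\right).
\end{equation}
For a general attractor, possibly chaotic, the genealogy is Kingman's coalescent run with the clock $\int\sigma^2$ computed along the path of the density. See Section \ref{finitevar}.

\medskip
{\bf Outline of the paper.} Section \ref{spine} contains the construction, the change of probability and a backward description of the lineages. Section \ref{large} is devoted to large populations. In Section \ref{appli}, we apply the results to offspring laws with finite variance and with heavy tails.

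\medskip
We write $\langle\cdot,\cdot\rangle$ for the inner product, $\|\cdot\|$ for the $\ell^1$ norm, $\be(x)$ for the unit vector in direction $x$ and $h^2$ for the vector $(h_x^2)_x$. The set of partitions of $\{1,\dots,n\}$ is denoted by $\mathcal P_n$.

\section{Construction with several spines}\label{spine}

\subsection{The original process}
Types belong to a standard Borel space $\X$ and individuals have Ulam Harris Neveu labels. The initial population is finite, non-empty and deterministic. An \emph{event} is a triple $\omega=(s,v,\by)$ with $\by\in\bigcup_{j\ge0}\X^j$: at time $s$, the individual $v$ is replaced by children whose types are listed by $\by$. A \emph{tree} is a finite sequence $\tr$ of events $(t_i,v_i,\by_i)_{1\le i\le r}$, with $0=t_0<t_1<\dots<t_r$, each of which concerns a living individual. We write $\tr_i$ for the first $i$ events, $\tr(s)$ for the events up to time $s$, and $\tr\omega$ for $\tr$ followed by $\omega$. The set of individuals alive after the last event is $\G(\tr)$.

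When the tree at time $s$ is $\tr$, the individual $v\in\G(\tr)$ is replaced by $\by$ at rate $\tau_s(\tr,v,d\by)$. Here $\tau$ is a measurable kernel, and the total rate $\bar\tau_s(\tr)$ of the population is locally integrable in $s\in[t_r,\infty)$. This covers density dependence. It also covers traits which follow deterministic flows between events, since these are functions of the tree.

The process $\T$ is defined until the time $T_\Ex$ at which its events accumulate. On the trees whose events occur before $t$, consider the measure $m_t$ equal to $\prod_{i=1}^r\tau_{t_i}(\tr_{i-1},v_i,d\by_i)\,dt_i$ on trees with $r$ events, the $v_i$ being summed. Then
\begin{equation}\label{law}
\P(T_\Ex>t,\ \T(t)\in d\tr)=e^{-\int_0^t\bar\tau_s(\tr(s))ds}\,m_t(d\tr).
\end{equation}

\subsection{The $\psi$-spine construction}
Fix $n\ge1$ and $t>0$. A \emph{marking} of $\tr$ is an element $\bu$ of $\G(\tr)^n$, whose coordinates may coincide. For a marking $\bu'$ of $\tr\omega$, we write $\bu'\succ\bu$ if each $u'_j$ is either $u_j$ or a child of $u_j$. A \emph{weight} is a measurable function $\psi_s(\tr,\bu)\ge0$, absolutely continuous in $s\in[t_r,t]$. We set
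$$J\psi_s(\tr,\bu)=\sum_{v\in\G(\tr)}\int\tau_s(\tr,v,d\by)\sum_{\bu'\succ\bu}\psi_s(\tr\omega,\bu'),\qquad \omega=(s,v,\by),$$
and $\Psi=\sum_\bu\psi_0(\varnothing,\bu)$, where $\varnothing$ is the tree with no event.

The $\psi$-spine process $(\A,E)$ takes values in marked trees. It starts from $(\varnothing,\bu)$ with probability $\psi_0(\varnothing,\bu)/\Psi$. For $\bu'\succ\bu$, it jumps from $(\tr,\bu)$ to $(\tr\omega,\bu')$ at rate
$$\tau_s(\tr,v,d\by)\,\frac{\psi_s(\tr\omega,\bu')}{\psi_s(\tr,\bu)}.$$
Thus the marks of a branching individual are shared among its children, and this is how spines separate. The total jump rate is $J\psi/\psi$ and the explosion time is denoted by $\widehat T_\Ex$.

We call $\psi$ \emph{admissible} if it is positive and $s\mapsto J\psi_s(\tr,\bu)$ is integrable on $[t_r,t]$ for all $(\tr,\bu)$. We then set
$$\lambda=\frac{\partial_s\psi+J\psi}{\psi}-\bar\tau .$$
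Admissible weights always exist. For instance $\psi=(\#\G(\tr))^{-n}$ satisfies $J\psi\le\bar\tau$.

\subsection{General result}
A \emph{sampling rule} is a measurable function $p(\tr,\bu)\ge0$ such that $\sum_\bu p(\tr,\bu)\le1$. On $\{T_\Ex>t\}$, the sample $U(t)$ is equal to $\bu$ with conditional probability $p(\T(t),\bu)$, and no sample is drawn with the remaining probability. Let $\mathcal S$ be the event that $T_\Ex>t$ and a sample is drawn.

We denote by $\psi^p_s(\tr,\bu)$ the probability, for the original process started from $\tr$ at time $s$, that $\mathcal S$ occurs and that $U_j(t)$ descends from (or is equal to) $u_j$ for every $j$.

\begin{theorem}\label{main}
Let $n\ge1$, $t>0$ and let $p$ be any sampling rule.

\noindent i) For any admissible $\psi$ and any measurable $F\ge0$,
$$\E\big(\mathbf 1_{\mathcal S}\,F(\T(t),U(t))\big)=\Psi\,\E\big(\mathcal W(t)\,F(\A(t),E(t))\big),$$
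where
$$\mathcal W(t)=\Ind{\widehat T_\Ex>t}\,\exp\Big(\int_0^t\lambda_s(\A(s),E(s))\,ds\Big)\,\frac{p(\A(t),E(t))}{\psi_t(\A(t),E(t))}.$$
ii) If $\P(\mathcal S)>0$, the $\psi^p$-spine process is well defined and does not explode on $[0,t]$. Its value $(\A(t),E(t))$ has the law of $(\T(t),U(t))$ conditioned on $\mathcal S$.
\end{theorem}

For $n=1$, countable $\X$ and a weight depending on the type of the spine and on the composition of the population, i) is \cite[Theorem 1]{B}. The proof also relies on a comparison of successive jumps. Part ii) is a Doob transform, in the spirit of \cite{Marguet,Kubasch}. It is consistent in $n$: erasing a mark gives the exact construction for the other $n-1$ sampled individuals, given $\mathcal S$.

A marking $\bu$ of $\tr$ determines the marking $\bu_i$ of $\tr_i$ formed by its ancestors. So the whole path of $(\A,E)$ is a function of its final value. The proof uses the law of this value.

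\begin{lemma}\label{density}
If $\psi$ is admissible, then
$$\P\big(\widehat T_\Ex>t,\ \A(t)\in d\tr,\ E(t)=\bu\big)=\frac{\psi_t(\tr,\bu)}{\Psi}\,e^{-\int_0^t(\lambda_s+\bar\tau_s)ds}\,m_t(d\tr),$$
where the integrand is evaluated at $(\tr_i,\bu_i)$ for $s\in[t_i,t_{i+1})$, and $t_{r+1}=t$.
\end{lemma}

\begin{proof}
Multiplying the initial probability, the jump rates and the probabilities of the holding times, we find that the density with respect to $m_t$ is
$$\frac{\psi_0(\varnothing,\bu_0)}{\Psi}\prod_{i=1}^r\frac{\psi_{t_i}(\tr_i,\bu_i)}{\psi_{t_i}(\tr_{i-1},\bu_{i-1})}\;e^{-\int_0^tJ\psi/\psi}
=\frac{\psi_t(\tr,\bu)}{\Psi}\prod_{i=0}^r\frac{\psi_{t_i}(\tr_i,\bu_i)}{\psi_{t_{i+1}}(\tr_i,\bu_i)}\;e^{-\int_0^tJ\psi/\psi}.$$
The last product is $\exp(-\int_0^t\partial_s\psi/\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{law} and Lemma \ref{density}, both sides of i) are equal to
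$$\int\sum_\bu p(\tr,\bu)F(\tr,\bu)\,e^{-\int_0^t\bar\tau}\,m_t(d\tr).$$
For ii), let $\psi=\psi^p$, so that $\psi_t=p$ and $\Psi=\P(\mathcal S)$. Fix $(\tr,\bu)$. Conditioning on the first event after $s$ gives, for $s\le s'\le t$,
$$\psi_s=e^{-\int_s^{s'}\bar\tau}\,\psi_{s'}+\int_s^{s'}e^{-\int_s^{\theta}\bar\tau}\,J\psi_\theta\,d\theta .$$
Hence $\psi$ is absolutely continuous. When $\psi_s>0$, the map $s'\mapsto e^{-\int_s^{s'}\bar\tau}\psi_{s'}/\psi_s$ is a continuous survival function with hazard rate $J\psi/\psi$. So a state $(\tr,\bu)$ entered at time $s$ is left for $(\tr\omega,\bu')$, where $\omega=(s',v,\by)$, with probability
$$e^{-\int_s^{s'}\bar\tau}\,\frac{\psi_{s'}(\tr\omega,\bu')}{\psi_s(\tr,\bu)}\,\tau_{s'}(\tr,v,d\by)\,ds',$$
and it is kept until $t$ with probability $e^{-\int_s^t\bar\tau}p(\tr,\bu)/\psi_s(\tr,\bu)$. In particular the weight is positive whenever a state is entered, and the process is well defined.

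The product of these terms telescopes. On the paths with finitely many events such that $\psi_{t_i}(\tr_i,\bu_i)>0$ for all $i$, the density of $(\A(t),E(t))$ is therefore $p(\tr,\bu)e^{-\int_0^t\bar\tau}/\P(\mathcal S)$. By \eqref{law}, this is the density of $(\T(t),U(t))$ given $\mathcal S$. The latter law gives no mass to the other paths, by the definition of $\psi^p$ and the Markov property at the $i$-th event. The density thus has total mass one, which excludes explosion.
\end{proof}

\subsection{Finitely many types and backward lineages}\label{back}
From now on $\X$ is finite and the vector $\bZ(s)\in\N_0^\X$ counts the individuals of each type. In a population $\bz$, an individual of type $x$ is replaced at rate $\tau_\bk(x,\bz)$ by children whose types are counted by $\bk$, with $\sum_\bk\tau_\bk(x,\bz)<\infty$. The \emph{skeleton} $\Hi$ is the list $(T_i,x_i,\bk_i)_{i\le r}$ of the times, parental types and offspring vectors of the events before $t$. It determines the path of $\bZ$, but does not say which individuals have reproduced.

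A \emph{typed partition} $a$ is an element of $\mathcal P_n$ with a type attached to each block. A marking induces a typed partition, by grouping the marks carried by the same individual. Let $\nu(a,\bz)$ be the number of markings of a population $\bz$ which induce $a$.

Consider an event $(x,\bk)$ leading from $\bz$ to $\bz'=\bz-\be(x)+\bk$, and let $a'$ satisfy $\nu(a',\bz')>0$. Place the blocks of $a'$ uniformly at random on distinct individuals of $\bz'$ with the right types. We say that a block is \emph{hit} if it falls on a newborn. The blocks which are hit merge into one block of type $x$, and the others are unchanged. Let $b(a',\cdot)$ be the law of the result, and let $b_i$ be this kernel for the $i$-th event of $\Hi$.

\begin{proposition}\label{backward}
Assume that $p(\T(t),\bu)$ only depends on $\bZ(t)$ and on the typed partition of $\bu$. Let $a_i$ be the typed partition induced by the ancestors of $U(t)$ just after the $i$-th event. Given $\Hi$ and $\mathcal S$, the sequence $(a_r,a_{r-1},\dots,a_0)$ is a Markov chain with successive kernels $b_r,\dots,b_1$.
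\end{proposition}

Conditioning on the history of the population is also the starting point of the phylodynamic likelihoods of \cite{KLI}. Here the result comes from the weight $\psi=1/\nu$, which extends the weight $1/z$ of \cite{B}.

\begin{proof}
Fix $(x,\bk)$, $a$ and $a'$. We count the triples $(v,\bu,\bu')$ such that $v$ has type $x$, $\bu$ induces $a$, and $\bu'\succ\bu$ induces $a'$ once $v$ is replaced by $\bk$. Choosing $v$ and then $\bu'$, we find $\bz_x\nu(a',\bz')b(a',a)$ of them. By symmetry, each of the $\nu(a,\bz)$ markings $\bu$ appears equally often. For $\psi=1/\nu$, the spine process thus moves from $(a,\bz)$ to $(a',\bz')$ through an event $(x,\bk)$ at rate
$$\bz_x\,\tau_\bk(x,\bz)\,b(a',a).$$
There are finitely many $a'$, so $\psi$ is admissible. Each possible initial typed partition has probability $1/\Psi$, and the total jump rate is $\lambda+\bar\tau$. The exponential in $\mathcal W(t)$ replaces this total rate by $\bar\tau$. By Theorem \ref{main} i), the density of $(\Hi,a_0,\dots,a_r)$ on $\mathcal S$ is therefore the density of $\Hi$ multiplied by
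$$\nu(a_r,\bZ(t))\,p(a_r,\bZ(t))\prod_{i=1}^rb_i(a_i,a_{i-1}).\qedhere$$
\end{proof}

\section{Genealogy of large multitype populations}\label{large}

\subsection{Model and assumptions}
For each $N$, we consider the model of Section \ref{back} with rates $\tau^N_\bk(x,z)$, written as functions of the density $z=\bz/N$. Events with $\bk=\be(x)$ have no effect and are discarded. The density process is $Z^N=\bZ^N/N$. For an event $(x,\bk)$ occurring at density $z$, and a function $f$ of the event, we set
$$z^+=z+\frac{\bk-\be(x)}N,\qquad w=\min(\|z^+-z\|,1)^2,\qquad \Ra^N_z[f]=\sum_{x,\bk}Nz_x\,\tau^N_\bk(x,z)\,f.$$
Quantities defined on the lattice are extended to other points by replacing $z$ by $\lfloor Nz\rfloor/N$.

We fix an open set $D\subset(0,\infty)^\X$, a set of types $S\subset\X$ and a time scale $\theta_N\to\infty$. The initial densities $Z^N(0)$ lie in a compact subset of $D$. The letters $K,K',\dots$ denote compact subsets of $D$. Our assumptions are the following.

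\begin{itemize}
\item[\bf(A1)] The truncated means $A^N_{xy}(z)=\sum_{\|\bk\|\le N}\tau^N_\bk(x,z)(\bk_y-\Ind{x=y})$ converge uniformly on each $K$ to a locally Lipschitz matrix $A(z)$.
\item[\bf(A2)] The flow $\varphi_s$ of $z'=zA(z)$ is defined for all $s\ge0$ and preserves $D$. There is a compact set $\K\subset D$ such that $\operatorname{dist}(\varphi_s(z),\K)\to0$ as $s\to\infty$, uniformly on each $K$.
\item[\bf(A3)] Children with type in $S$ have parents with type in $S$. For each $z\in D$, there is a type of $S$ from which all the others can be reached along the edges $x\to y$ such that $A_{xy}(z)>0$.
\item[\bf(A4)] For each $K$, $\ \limsup_N\theta_N\sup_{z\in K}\Ra^N_z[w]<\infty$.
\item[\bf(A5)] For each $K$, $\ \inf_{K'}\limsup_N\theta_N\sup_{z\in K}\Ra^N_z[\Ind{z^+\notin K'}]=0$.
\end{itemize}

The set $S$ is the species from which we sample. The other types may be its predators or competitors, and (A3) holds with $S=\X$ when $A$ is irreducible. Assumption (A4) fixes the time scale, and (A5) says that a single event is unlikely to throw the population out of the basin $D$. By (A2), the forward orbit of each $K$ is relatively compact in $D$.

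\subsection{Reproductive value}
For distinct $x,y\in S$, let $R_{yx}(z)=z_xA_{xy}(z)/z_y$, and choose the diagonal so that the rows of $R(z)$ sum to zero. These will be the jump rates of the type of a lineage followed backward in time. Let $B_s(z)$ be the stochastic matrices defined by
$$\partial_sB_s(z)=R(\varphi_s(z))B_s(z),\qquad B_0(z)=I .$$

\begin{proposition}\label{value}
Under {\rm(A1)--(A3)}, there is a unique function $h:D\to\R_+^\X$, with coordinates vanishing outside $S$, such that for all $z\in D$ and $s\ge0$,
\begin{equation}\label{eigen}
\langle z,h(z)\rangle=1,\qquad \frac d{ds}h(\varphi_s(z))+A(\varphi_s(z))\,h(\varphi_s(z))=0 .
\end{equation}
It is continuous. Each row of $B_L(z)$ converges as $L\to\infty$ to $\pi(z)=(z_xh_x(z))_{x\in S}$, uniformly on compact sets.
\end{proposition}

This is the limit eigenproblem of \cite[Section 4.2]{B} with eigenvalue $0$, the derivative being taken along the flow. At an equilibrium $z$, it reduces to $A(z)h(z)=0$.

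\begin{proof}
We use the classical argument of weak ergodicity. By (A3) and continuity of $A$, the matrix $B_1(z)$ has a positive column. So the continuous function $\sum_x\min_yB_1(z)_{yx}$ is bounded below by some $\delta>0$ on the forward orbit of $K$. Besides,
$$B_{s+s'}(z)=B_{s'}(\varphi_s(z))B_s(z).$$
For $z\in K$, Doeblin's contraction shows that the rows of $B_j(z)$ are within $2(1-\delta)^j$ of each other. The rows of $B_s(z)$ for $s\ge j$ are convex combinations of them. Hence all rows converge, uniformly on $K$, to a continuous limit $\pi(z)$. It satisfies
\begin{equation}\label{inv}
\pi(\varphi_s(z))B_s(z)=\pi(z).
\end{equation}
Any family of probabilities satisfying \eqref{inv} is equal to $\pi$, as we see by letting $s\to\infty$.

Since $B_s$ is invertible, \eqref{inv} is equivalent to $\frac d{ds}\pi=-\pi R$ along the flow. Writing $\pi_x=z_xh_x$, we have $(\pi R)_x=z_x(Ah)_x-(zA)_xh_x$ for $x\in S$. So this equation is equivalent to $\frac d{ds}h_x=-(Ah)_x$ for $x\in S$. For $x\notin S$, both sides vanish by (A3).
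\end{proof}

\subsection{Convergence of the genealogy}
Fix $n\ge 2$ and $t>0$. At time $\theta_Nt$, sample $n$ individuals uniformly without replacement among those with type in $S$. For $s\in[0,t]$, let $\Pi^N(s)\in\mathcal P_n$ group the sampled individuals which have the same ancestor just before time $\theta_N(t-s)$. Let $\Hi^N$ be the skeleton up to time $\theta_Nt$.

For $q\in[0,1]$, let $Q_q$ be the generator on $\mathcal P_n$ under which, among $m$ blocks, each given set of $j\ge2$ blocks merges at rate $q^{j-2}(1-q)^{m-j}$. For a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$-coalescent starts from singletons and has generator $Q_\Lambda=\int Q_q\,\Lambda(dq)$. Kingman's coalescent corresponds to $\delta_0$.

To an event $(x,\bk)$ such that $z^+\in D$, we associate
$$q=\frac{\langle\bk,h(z^+)\rangle}N,\qquad c=\frac{\langle\bk,h(z^+)\rangle^2-\langle\bk,h(z^+)^2\rangle}{N^2},$$
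and we set $q=c=0$ otherwise. Since $\bk\le Nz^+$, we have $0\le c\le q^2\le1$. Thus $I+cQ_q$ is a stochastic matrix. We write $q_i,c_i,w_i$ for the values attached to the $i$-th event.

Given $\Hi^N$, define $\widetilde\Pi^N$ as follows. It starts from singletons, and for each $i$ it makes a transition with matrix $I+c_iQ_{q_i}$ at time $t-T_i/\theta_N$. This process involves no types. If no sample can be drawn, we let both $\Pi^N$ and $\widetilde\Pi^N$ stay at the partition into singletons.

\begin{theorem}\label{quenched}
Under {\rm(A1)--(A5)}, the total variation distance between the conditional laws given $\Hi^N$ of the paths $\Pi^N$ and $\widetilde\Pi^N$ tends to $0$ in probability.
\end{theorem}

To average over the events, we introduce the finite measures on $[0,1]$
$$\Lambda^N_z=\theta_N\,\Ra^N_z[c\,\delta_q]$$
and a last assumption.
\begin{itemize}
\item[\bf(A6)] The flow has a unique invariant probability $\mu$ on $D$. For any continuous $f$, $\Lambda^N_{z_N}(f)-\Lambda^N_{z'_N}(f)\to0$ whenever $z_N$ and $z'_N$ converge to the same point of $\K$.
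\end{itemize}
By (A2), $\mu$ is carried by $\K$. We set $\Lambda^N=\int\Lambda^N_z\,\mu(dz)$.

\begin{theorem}\label{annealed}
Under {\rm(A1)--(A6)}, $\Pi^N$ converges in law in $\mathbb D([0,t],\mathcal P_n)$ for every $n$ if and only if $\Lambda^N$ converges weakly to a finite measure $\Lambda$. The limit is then the $\Lambda$-coalescent.
\end{theorem}

The proofs rely on a separation of time scales, as in \cite{Mohle,NK}. The difficulty is that the environment of the lineages is random and may be displaced macroscopically by the very events which cause mergers.

We start with two bounds. Below, $N$ is large and the constants $C$ do not depend on $N$. On a compact set $K$ the coordinates of $z$ are bounded below. Since $\|\bk\|\le2\|\bk-\be(x)\|$ and $h_y(z^+)\le1/z^+_y$, an event occurring at $z\in K$ satisfies
\begin{equation}\label{small}
\frac{\bk_y}{Nz^+_y}\le C\sqrt w,\qquad c\le q^2\le Cw .
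\end{equation}
Let $\zeta_K$ be the exit time of $Z^N$ from $K$. There is no explosion before $\zeta_K$, as $K$ contains finitely many lattice points. By (A4), for any stopping time $T$ and any $L>0$,
\begin{equation}\label{comp}
\E\Big(\sum_{T<T_i\le(T+L)\wedge\zeta_K}w_i\ \Big|\ \mathcal F_T\Big)\le\frac{CL}{\theta_N},
\end{equation}
where $C$ does not depend on $L$.

For a single lineage, the kernel $b_i$ is a matrix $I+\Delta_i$ indexed by $S$. Its only possible non-zero off-diagonal entries are $\Delta_i(y,x_i)=\bk_{i,y}/\bZ^N_y(T_i)$, for $y\ne x_i$. Let $B^N(s)$ be the product of these matrices over the events of $(0,s]$, the latest being on the left.

\begin{lemma}\label{short}
Fix $K$, $L>0$ and $\delta>0$.

\noindent i) We have $\sup_{z\in K}\P_z\big(\sup_{s\le L}\|Z^N(s)-\varphi_s(z)\|>\delta\big)=O(1/\theta_N)$.

\noindent ii) If $Z^N(0)\to z\in D$, then $\sum_{T_i\le L}w_i\to0$ and $B^N(L)\to B_L(z)$ in probability.
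\end{lemma}

\begin{proof}
Stop the process when it leaves a compact neighborhood of the closure of the forward orbit of $K$. Events with $\|\bk\|>N$ have $w=1$, so by \eqref{comp} one of them occurs before $L$ with probability $O(1/\theta_N)$. The other jumps have squared norm at most $4w$. Their sum is
$$\int_0^sZ^N(r)A^N(Z^N(r))\,dr+M(s),$$
where $M$ is a martingale such that $\E(\sup_{s\le L}\|M(s)\|^2)=O(1/\theta_N)$. Then (A1), Gronwall's lemma and Chebyshev's inequality give i).

The first claim of ii) follows from i) and \eqref{comp}. For distinct $x,y\in S$, the same decomposition shows that
$$\Gamma^N_{xy}(s):=\frac1N\sum_{T_i\le s}\Ind{x_i=x}\bk_{i,y}\longrightarrow\int_0^s\varphi_r(z)_x\,A_{xy}(\varphi_r(z))\,dr$$
uniformly on $[0,L]$, in probability. The $(y,x)$ entry of $\Delta^N(s)=\sum_{T_i\le s}\Delta_i$ is $\int_{(0,s]}d\Gamma^N_{xy}/Z^N_y$. Now $\Gamma^N_{xy}$ is non-decreasing and $Z^N_y$ converges uniformly to a positive $C^1$ function. Hence $\Delta^N$ converges uniformly to $\Delta(s)=\int_0^sR(\varphi_r(z))dr$, and its total variation is bounded in probability. Finally,
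$$B^N(s)-B_s(z)=\int_{(0,s]}d\Delta^N(r)\,\big(B^N(r-)-B_r(z)\big)+\int_{(0,s]}d(\Delta^N-\Delta)(r)\,B_r(z).$$
The last term tends to $0$ uniformly, by integration by parts. We conclude with Gronwall's lemma for measures.
\end{proof}

The bound in i) is too weak to be summed over $\theta_N$ time intervals. The next lemma uses the fact that an escape requires two consecutive deviations, or one exceptional jump.

\begin{lemma}\label{persist}
For any $K_0$ and $\eta>0$, there is $K$ such that $\limsup_N\sup_{z\in K_0}\P_z(\zeta_K\le\theta_Nt)\le\eta$.
\end{lemma}

\begin{proof}
Enlarge $K_0$ so that it is a neighborhood of $\K$. Choose $\delta>0$ such that $K_0$ contains the closed $2\delta$-neighborhood of $\K$, and such that the closed $\delta$-neighborhood $K_1$ of the forward orbit of $K_0$ lies in $D$. By (A5), there is $K_2\supset K_1$ such that jumps from $K_1$ to the complement of $K_2$ have rate at most $\eta/(t\theta_N)$. Choose $L'\ge L>0$ such that $\varphi_L(K_0)$ and $\varphi_{L'}(K_2)$ are within $\delta$ of $\K$. Let $K$ be a compact neighborhood in $D$ of the closure of the forward orbit of $K_2$.

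We cut the path into cycles, each starting from some $z\in K_0$. If $Z^N$ stays within $\delta$ of $\varphi_\cdot(z)$ during a time $L$, the cycle ends there, in $K_0$. Otherwise, we stop at the first deviation and add a second stage of length $L'$.

By Lemma \ref{short} i), a deviation has probability $O(1/\theta_N)$. At that moment the process is in $K_2$, unless it has just jumped from $K_1$ out of $K_2$. From $K_2$, with probability $1-O(1/\theta_N)$, it stays in $K$ during the second stage and ends in $K_0$. So a cycle fails to stay in $K$ and end in $K_0$ with probability at most $\eta L/(t\theta_N)+O(\theta_N^{-2})$. Each cycle lasts at least $L$, and at most $1+\theta_Nt/L$ cycles are needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
Fix $\eta>0$ and take $K$ from Lemma \ref{persist}. In the first three steps, we fix a skeleton in the event $\Omega=\{\zeta_K>\theta_Nt\}$ and use the chain $(a_r,\dots,a_0)$ of Proposition \ref{backward}. We write $\xi_i$ for the partition underlying $a_i$, and $z_i=Z^N(T_i)$. By (A3), all blocks have their types in $S$. The constants only depend on $n$, $t$ and $K$.

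\smallskip
\emph{Step 1: lineages are almost independent.} Consider the $i$-th event and $m$ blocks of types $y_1,\dots,y_m$. We drop the index $i$ from $\bk_i$ and write $\bZ=Nz_i$. Block $j$ is hit with probability $\gamma_j=\bk_{y_j}/\bZ_{y_j}$. Two blocks $j,l$ are both hit with probability at most $\gamma_j\gamma_l$, which is at most $Cw_i$ by \eqref{small}.

These two facts also hold for independent hits with probabilities $\gamma_j$. They determine the law of the set of hit blocks up to $Cw_i$ in total variation. Hence $b_i$ is within $Cw_i$ of the kernel under which no merger occurs and the types move independently according to $I+\Delta_i$.

\smallskip
\emph{Step 2: mergers for types at equilibrium.} Fix a set of $j\ge2$ blocks, and place the blocks one at a time, starting with two blocks of this set. If these have types $y,y'$, both are hit with probability
$$\frac{\bk_y(\bk_{y'}-\Ind{y=y'})}{\bZ_y\bZ_{y'}}\,\big(1+O(1/N)\big)=O(w_i).$$
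Given the previous ones, each further block $l$ is hit with probability $\gamma_l+O(1/N)$. Suppose now that the types are independent with law $\pi(z_i)$. Since $\pi_y(z_i)/\bZ_y=h_y(z_i)/N$, the fraction above has mean $c_i$, and $\gamma_l$ has mean $q_i$. So the blocks which are hit are exactly the chosen ones with probability
\begin{equation}\label{mean}
c_i\,q_i^{\,j-2}(1-q_i)^{m-j}+O(w_i/N).
\end{equation}

\smallskip
\emph{Step 3: replacing the transitions one by one.} Let $F(\xi_r,\dots,\xi_0)$ take values in $[0,1]$. Let $F_i(\xi_r,\dots,\xi_i)$ be its mean when the remaining transitions are made with the matrices $I+c_lQ_{q_l}$, $l=i,\dots,1$. The difference between the means of $F$ for $\Pi^N$ and for $\widetilde\Pi^N$ is
$$\sum_{i=1}^r\E(F_{i-1}-F_i\mid\Hi^N)=\sum_{i=1}^r\E(d_i\mid\Hi^N),$$
where, writing $b_i(a_i,\xi)$ for the probability that the new partition is $\xi$,
$$d_i=\sum_{\xi\ne\xi_i}\big(b_i(a_i,\xi)-c_iQ_{q_i}(\xi_i,\xi)\big)\big(F_{i-1}(\xi_r,\dots,\xi_i,\xi)-F_{i-1}(\xi_r,\dots,\xi_i,\xi_i)\big).$$
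The variable $d_i$ is a function of $\xi_r,\dots,\xi_i$ and of the types of $a_i$, and $|d_i|\le Cw_i$. By \eqref{mean}, its average over independent types with law $\pi(z_i)$ is $O(w_i/N)$.

Fix $L>0$. Let $B^{N,i}$ be the product of the matrices $I+\Delta_l$ over the events of $(T_i,T_i+L]$, the latest being on the left, and set
$$\varepsilon_i=\min\Big(1,\ \sum_{T_i<T_l\le T_i+L}w_l+\max_{y\in S}\|B^{N,i}(y,\cdot)-\pi(z_i)\|\Big).$$
Suppose that $T_i+L\le\theta_Nt$ and condition on the backward chain from the sampling time down to time $T_i+L$. By Step 1, up to an error $C\varepsilon_i$ in total variation, no merger occurs in $(T_i,T_i+L]$ and the types of $a_i$ are independent with law $\pi(z_i)$. Therefore $|\E(d_i\mid\Hi^N)|\le Cw_i(\varepsilon_i+1/N)$. This holds uniformly in $F$. On $\Omega$, the distance in the theorem is thus at most
\begin{equation}\label{tv}
C\sum_{T_i\le\theta_Nt}w_i\big(\varepsilon_i+1/N+\Ind{T_i>\theta_Nt-L}\big).
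\end{equation}

\smallskip
\emph{Step 4: integration over the skeleton.} The variable $\varepsilon_i$ is a function of the process on $[T_i,T_i+L]$. We set it to $1$ if the process leaves $D$ or explodes in this interval. By the strong Markov property at $T_i$ and \eqref{comp}, the expectation of \eqref{tv} on $\Omega$ is at most
$$C\Big(\sup_{z\in K}\E_z(\varepsilon_0)+1/N+L/\theta_N\Big),$$
where $\varepsilon_0$ corresponds to $T_0=0$. By Lemma \ref{short} ii) and compactness, the upper limit as $N\to\infty$ is at most $C\sup_{z\in K}\max_y\|B_L(z)(y,\cdot)-\pi(z)\|$. This tends to $0$ as $L\to\infty$ by Proposition \ref{value}. Since $\limsup_N\P(\Omega^c)\le\eta$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

For Theorem \ref{annealed}, we need to average along the path of the density.

\begin{lemma}\label{average}
Assume {\rm(A1)--(A6)}. Fix $K$ and a continuous function $f$, and let $\zeta=\zeta_K/\theta_N$. For any sequence of initial densities in $K$,
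$$\sup_{s\le t}\Big|\int_0^{s\wedge\zeta}\big(\Lambda^N_{Z^N(\theta_Nr)}(f)-\Lambda^N(f)\big)\,dr\Big|\longrightarrow0\quad\text{in probability.}$$
\end{lemma}

\begin{proof}
First let $g$ be continuous on $D$. The averages $L^{-1}\int_0^Lg(\varphi_s(z))ds$ converge to $\mu(g)$ as $L\to\infty$, uniformly on $K$, because every limit of the occupation measures is invariant. Cut $[0,\zeta_K\wedge\theta_Nt]$ into intervals of length $L$ and apply Lemma \ref{short} i) to each of them. Letting $N$ and then $L$ go to infinity, we get
\begin{equation}\label{erg}
\E\Big(\sup_{s\le t}\Big|\int_0^{s\wedge\zeta}\big(g(Z^N(\theta_Nr))-\mu(g)\big)dr\Big|\Big)\longrightarrow0 .
\end{equation}
The functions $g_N(z)=\Lambda^N_z(f)$ are uniformly bounded on compact sets by \eqref{small} and (A4). They are asymptotically equicontinuous at the points of $\K$ by (A6). By the diagonal argument of Arzel\`a and Ascoli, any subsequence has a further subsequence along which $g_N(z_N)\to g(z)$ whenever $z_N\to z\in\K$, for some continuous $g$ on $\K$. Extend $g$ continuously to $D$. Then $\Lambda^N(f)\to\mu(g)$. For each $\varepsilon>0$ and $N$ large, we have $|g_N-g|\le\varepsilon+C_\varepsilon\operatorname{dist}(\cdot,\K)$ on $K$. It remains to apply \eqref{erg} to $g$ and to $\operatorname{dist}(\cdot,\K)$.
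\end{proof}

\begin{proof}[Proof of Theorem \ref{annealed}]
Assume that $\Lambda^N\to\Lambda$. By Theorem \ref{quenched}, it is enough to consider $\widetilde\Pi^N$. Take $\eta$ and $K$ as in Lemma \ref{persist}, and let $\zeta=\zeta_K/\theta_N$.

Let $P(s)$ be the product of the matrices $I+c_iQ_{q_i}$ over $T_i\le\theta_N(s\wedge\zeta)$, the latest being on the left. Compensating its jumps, we obtain
$$\E(P(s))=I+Q_\Lambda\,\E\Big(\int_0^{s\wedge\zeta}P(r)\,dr\Big)+\E\Big(\int_0^sdG(r)\,P(r)\Big),$$
where
$$G(s)=\int_0^{s\wedge\zeta}\big(Q_{\Lambda^N_{Z^N(\theta_Nr)}}-Q_\Lambda\big)\,dr .$$
The process $G$ is Lipschitz uniformly in $N$, and it tends to $0$ uniformly in probability by Lemma \ref{average}. The total variation of $P$ is bounded in probability by \eqref{small} and \eqref{comp}. After an integration by parts, the last expectation therefore tends to $0$ by bounded convergence. Replacing $s\wedge\zeta$ by $s$ in the first integral costs at most $C\,\P(\zeta\le t)$, where $C$ does not depend on $K$. Gronwall's lemma yields $\limsup_N\|\E(P(s))-e^{sQ_\Lambda}\|\le C\eta$.

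As $\eta$ is arbitrary, the mean of the unstopped product converges to $e^{sQ_\Lambda}$, uniformly for initial densities in a compact set. Given $\Hi^N$, the finite dimensional marginals of $\widetilde\Pi^N$ are products of entries of such matrices, taken over consecutive time intervals. The Markov property of the population and Lemma \ref{persist} give their convergence to those of the $\Lambda$-coalescent.

We turn to tightness. Given $\Hi^N$ and on $\{\zeta>t\}$, the process $\widetilde\Pi^N$ jumps at event $i$ with probability at most $Cw_i$. It jumps at two events $i\ne l$ with probability at most $Cw_iw_l$. By \eqref{comp}, the probability that $\zeta>t$ and that two jumps are within $\delta$ of each other, or one jump is within $\delta$ of $0$ or $t$, is at most $C\delta$. Since $\mathcal P_n$ is finite, tightness follows.

Conversely, the measures $\Lambda^N$ have bounded mass. Along any subsequence where they converge to some $\Lambda$, the genealogies converge to the $\Lambda$-coalescent. Its law on $[0,t]$ determines the rate $\int q^{n-2}\Lambda(dq)$ at which $n$ blocks merge into one. So if $\Pi^N$ converges for every $n$, all the limit points of $\Lambda^N$ have the same moments, and they coincide.
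\end{proof}

\section{Applications}\label{appli}

In this section the rates $\tau_\bk(x,z)$ do not depend on $N$ and are continuous on $D$. We assume that $A_{xy}(z)=\sum_\bk\tau_\bk(x,z)(\bk_y-\Ind{x=y})$ is locally Lipschitz and that (A2) and (A3) hold.

\subsection{Finite variance}\label{finitevar}
Recall the definition \eqref{sigma} of $\sigma^2$. We take $\theta_N=N$ and set
$$\Theta^N(s)=\int_{t-s}^t\sigma^2(Z^N(Nr))\,dr .$$

\begin{corollary}\label{kingman}
Assume that $\sum_\bk(1+\|\bk\|^2)\tau_\bk(x,z)$ converges locally uniformly on $D$.

\noindent i) Let $s_1,\dots,s_l\in[0,t]$. The total variation distance between the law of $(\Pi^N(s_j))_j$ given $\Hi^N$ and the law of Kingman's coalescent at the times $(\Theta^N(s_j))_j$ tends to $0$ in probability.

\noindent ii) If the flow has a unique invariant probability $\mu$, then $\Pi^N$ converges in law to Kingman's coalescent with rate $\int\sigma^2d\mu$.
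\end{corollary}

\begin{proof}
Assumptions (A1) and (A4) are immediate. For every $\varepsilon>0$, Markov's inequality gives $N\Ra^N_z[\Ind{\|\bk\|>\varepsilon N}]\to0$ locally uniformly, whence (A5). By continuity of $h$ and dominated convergence, $\Lambda^N_{z_N}\to\sigma^2(z)\delta_0$ when $z_N\to z\in D$. So ii) follows from Theorem \ref{annealed}.

For i), we stop the process as in Lemma \ref{persist}. Then $\max_iq_i\to0$ in probability and $\sum_ic_i$ is bounded in probability. Since $I+c_iQ_{q_i}=e^{c_iQ_0}+O(c_iq_i)$, the product of these stochastic matrices over a time interval is $\exp(Q_0\sum c_i)+o(1)$. The sum $\sum c_i$ differs from its compensator by a martingale whose variance is at most $CN\sup_K\Ra^N_z[w^2]$, which tends to $0$. The compensator is the corresponding increment of $\Theta^N$, up to $o(1)$. We conclude by Theorem \ref{quenched}.
\end{proof}

For an asymptotically stable equilibrium or limit cycle, $D$ can be an arbitrarily small forward invariant neighborhood, so the moment assumption is only needed near the attractor. With a single type, $h(z)=1/z$ and $\sigma^2(z)=\sum_kk(k-1)\tau_k(z)/z$. We then recover the limit of \cite{AFS}, under slightly different regularity assumptions. With several types at an equilibrium, ii) is the genealogical statement conjectured in \cite{FSTT}, here for individual based models.

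\subsection{Heavy tails}
We now assume that $D=(0,\infty)^\X$, that $S=\X$, that $A(z)$ is irreducible and that the flow has a unique invariant probability $\mu$. For $\|\bk\|\ge2$, let
$$\tau_\bk(x,z)=\beta_x(z)\,\varrho_x(\bk),$$
where the $\beta_x$ are positive and continuous. The measures $\varrho_x$ on $\{\|\bk\|\ge2\}$ have a finite first moment and are not all zero. We set
$$\bar\varrho(r)=\sum_x\varrho_x(\|\bk\|>r),\qquad V(r)=\sum_{x,\bk}\varrho_x(\bk)\min(\|\bk\|,r)^2=\int_0^r2u\,\bar\varrho(u)\,du .$$
To rule out families much larger than the population, we assume that
\begin{equation}\label{T}
\lim_{M\to\infty}\limsup_{N\to\infty}\frac{N^2\bar\varrho(MN)}{V(N)}=0 .
\end{equation}
This is automatic when $V$ is slowly varying, and in case ii) below.

\begin{corollary}\label{heavy}
i) There is a time scale $\theta_N$, of the order of $N/V(N)$, for which $\Lambda^N$ is a probability and {\rm(A1)--(A6)} hold. On this scale, $\Pi^N$ converges to Kingman's coalescent for every $n$ if and only if $V$ is slowly varying.

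\noindent ii) Assume that $\bar\varrho$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and that $\varrho_x(r\,\cdot)/\bar\varrho(r)$ converges vaguely on $\R_+^\X\setminus\{0\}$ to $\kappa_x$ as $r\to\infty$. On the time scale $\theta_N=1/(N\bar\varrho(N))$, $\Pi^N$ converges to the $\Lambda$-coalescent given by
$$\Lambda(f)=\sum_x\int\mu(dz)\,z_x\beta_x(z)\int\kappa_x(du)\,q(z,u)^2f(q(z,u)),\qquad q(z,u)=\langle u,h(z+u)\rangle .$$
\end{corollary}

\begin{proof}
Start with $\theta_N=N/V(N)$, which tends to infinity since the first moment is finite. Then (A1) and (A4) are immediate and (A5) follows from \eqref{T}. Events with $\|\bk\|\le1$ have $c=0$. Events with $\|\bk\|>MN$ contribute at most $CN^2\bar\varrho(MN)/V(N)$ to the mass of $\Lambda^N_z$, for $z\in K$.

For the other events, $z^+$ stays in a compact set. There, $h$ is uniformly continuous, and it is bounded below by irreducibility and \eqref{inv}. So $q$ is of the order of $\|\bk\|/N$ and $c$ is of the order of $\|\bk\|^2/N^2$, with constants depending on $M$. If $z_N$ and $z'_N$ have the same limit, the corresponding values of $z_x\beta_x(z)cf(q)$ differ by $o(1)\|\bk\|^2/N^2$, uniformly in $\|\bk\|\le MN$. This proves (A6). For $M$ large enough, \eqref{T} gives $\sum_x\sum_{\|\bk\|\le MN}\varrho_x(\bk)\|\bk\|^2\ge V(N)/2$ for large $N$. The mass of $\Lambda^N$ is thus bounded away from $0$ and $\infty$, and we divide $\theta_N$ by it.

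By Theorem \ref{annealed}, the limit is Kingman's coalescent if and only if $\Lambda^N\to\delta_0$. In that case, the estimates above give $N^2(\bar\varrho(N)-\bar\varrho(MN))=o(V(N))$ for each $M$. With \eqref{T}, we get $rV'(r)/V(r)=2r^2\bar\varrho(r)/V(r)\to0$, so $V$ is slowly varying. Conversely, if $V$ is slowly varying, then $\frac34r^2\bar\varrho(r)\le V(r)-V(r/2)=o(V(r))$. Events with $\|\bk\|>\varepsilon N$ are then negligible for every $\varepsilon>0$. Since $q\le C\|\bk\|/N$, we obtain $\Lambda^N\to\delta_0$.

In case ii), Karamata's theorem \cite{BGT} gives $V(r)\sim2r^2\bar\varrho(r)/(2-\alpha)$. So the time scale is of the order of $N/V(N)$. The events with $\|\bk\|\le\varepsilon N$ or $\|\bk\|>MN$ contribute $O(\varepsilon^{2-\alpha}+M^{-\alpha})$ to $\Lambda^N$ in the limit. For the others, $q=q(z,\bk/N)+o(1)$ and $c=q^2+o(1)$ uniformly. Vague convergence yields $\Lambda^N\to\Lambda$.
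\end{proof}

For a single type with equilibrium $z$, we have $q(z,u)=u/(z+u)$. Then $\Lambda$ is a multiple of the law $\mathrm{Beta}(2-\alpha,\alpha)$, as in \cite{GN}. With several types, $\Lambda$ depends on the way the ecological dynamics absorbs a large family, as the next model shows.

\medskip
{\bf Two sites with local competition.} Let $\X=\{1,2\}$. An individual at site $x$ moves to the other site at rate $1$ and dies at rate $z_x^2$. It is replaced by $j\ge2$ individuals at its own site at rate $\varrho(j)$, where $\sum_j(j-1)\varrho(j)=1$ and the tail of $\varrho$ is regularly varying with index $-\alpha$, $1<\alpha<2$. The differential equation is
$$z_1'=z_2-z_1^3,\qquad z_2'=z_1-z_2^3 .$$
The largest coordinate is a subsolution of $y'=y-y^3$ and the smallest is a supersolution. Hence (A2) holds with $\K=\{(1,1)\}$, and Corollary \ref{heavy} ii) applies.

Consider $z=(1+u,1)$ with $u>0$. Both coordinates of $\varphi_s(z)$ lie between $1$ and $g(s)=(1-e^{-2s})^{-1/2}$, whatever the value of $u$. So $R_{21}(\varphi_s(z))\le g(s)$, and \eqref{inv} gives
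$$\pi_2(z)\ge\pi_2(\varphi_1(z))\,B_1(z)_{22}\ge e^{-\int_0^1g}\min_{[1,g(1)]^2}\pi_2=:\delta>0 .$$
It follows that $uh_1(z)\le\pi_1(z)\le1-\delta$, and the same holds for a family born at site $2$. The measure $\Lambda$ is therefore non-zero and carried by $[0,1-\delta]$. In particular, the limit is not a Beta coalescent. However large a family is, competition reduces it before its migrants can take over the other site.

\begin{thebibliography}{99}

\bibitem{AFS} M. Andr\'e, F. Foutel-Rodier, E. Schertzer. Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231 (2025).

\bibitem{AHP} O. Angtuncio Hern\'andez, S. C. Harris, J. C. Pardo. Uniform sampling of multitype continuous-time Bienaym\'e-Galton-Watson trees. arXiv:2605.11264 (2026).

\bibitem{B} V. Bansaye. Spine for interacting populations and sampling. arXiv:2105.03185 (2021); \emph{Bernoulli} 30 (2024).

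\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CR} B. Chauvin, A. Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields} 80 (1988).

\bibitem{FSTT} R. Forien, E. Schertzer, Z. Talyig\'as, J. Tourniaire. Stochastic neutral fractions and the effective population size. arXiv:2502.05062 (2025).

\bibitem{GN} R. Garrett, J. E. Nava Trejo. Genealogies under logistic growth. arXiv:2509.05217 (2025).

\bibitem{Gupta} A. Gupta. The Fleming-Viot limit of an interacting spatial population with fast density regulation. arXiv:1204.2909 (2012).

\bibitem{HJR} S. C. Harris, S. G. G. Johnston, M. I. Roberts. The coalescent structure of continuous-time Galton-Watson trees. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{HR} S. C. Harris, M. I. Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

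\bibitem{KK} I. Kaj, S. M. Krone. The coalescent process in a population with stochastically varying size. \emph{J. Appl. Probab.} 40 (2003).

\bibitem{KLI} A. A. King, Q. Lin, E. L. Ionides. Exact phylodynamic likelihood via structured Markov genealogy processes. arXiv:2405.17032 (2024).

\bibitem{Kubasch} M. Kubasch. Empirical distribution of ancestral lineages in populations with density-dependent interactions. arXiv:2503.00849 (2025).

\bibitem{LPP} R. Lyons, R. Pemantle, Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995).

\bibitem{Marguet} A. Marguet. Uniform sampling in a structured branching population. \emph{Bernoulli} 25 (2019).

\bibitem{Medous} C. Medous. Spinal constructions for continuous type-space branching processes with interactions. arXiv:2309.15449 (2023).

\bibitem{Mohle} M. M\"ohle. A convergence theorem for Markov chains arising in population genetics and the coalescent with selfing. \emph{Adv. Appl. Probab.} 30 (1998).

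\bibitem{NK} M. Nordborg, S. M. Krone. Separation of time scales and convergence to the coalescent in structured populations. In \emph{Modern Developments in Theoretical Population Genetics}, Oxford University Press, 2002.

\bibitem{Pitman} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999).

\bibitem{Sagitov} S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. \emph{J. Appl. Probab.} 36 (1999).

\bibitem{SJV} S. Sagitov, P. Jagers, V. Vatutin. Coalescent approximation for structured populations in a stationary random environment. arXiv:1001.2907 (2010).

\end{thebibliography}

\end{document}
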